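\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\TRUE{\mathsf{TRUE}}
\def\FALSE{\mathsf{FALSE}}

\title{Short Proofs for One-Shot Learning of $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner is shown a $k$-SAT formula of degree at most $d$ and one of its solutions, drawn with a weight of $e^{\beta}$ for each true variable. For which $d$ can it recover $\beta$? Galanis, Goldberg and Zhang gave an algorithm for $d\lesssim(1+e^{-|\beta|})^{k/2}$, and showed that learning can fail far below the satisfiability threshold.

We give short proofs of stronger forms of both results. A frequency count recovers $\beta$ when $d\le(1+e^{-|\beta|})^k/(20k)$. A single cycle of clauses makes learning impossible at degree $d=k$ once $|\beta|>\ln(k-1)$. A cycle of blocks makes it impossible for every $\beta\neq0$ when $d\ge k^{O_\varepsilon(1)}(1+e^{-|\beta|})^{(1+\varepsilon)k}$, so the threshold is $(1+e^{-|\beta|})^{k+o(k)}$.

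This last result improves the exponential impossibility bound of Galanis, Goldberg and Zhang when $k$ is large in terms of $\beta$. For an intermediate range of $k$, we obtain their bound only with a larger polynomial factor. We also show that the lemma from which they derive that bound is false.
\end{abstract}

\section{Introduction}

Network data often come as one large dependent observation rather than many independent ones. One-shot learning asks whether the parameters of a Markov random field can be estimated from such an observation. Chatterjee~\cite{Cha07} gave a positive answer for a wide class of Ising models, and Bhattacharya and Ramanan~\cite{BR21} did so for the hardcore model, in which some configurations are forbidden.

General hard constraints can make the task impossible. For $k$-SAT, Galanis, Kalavasis and Kandiros~\cite{GKK24} showed this using formulas with a unique solution, whose degree must be about $2^k$. Galanis, Goldberg and Zhang~\cite{GGZ25} then showed that much smaller degrees suffice, and extended the range in which learning succeeds. Here we reprove and strengthen these results by elementary arguments. The only outside tools in the proofs of our theorems are the Chernoff and Hoeffding bounds.

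\subsection{Definitions and Main Results}

Write $\Phi_{n,k,d}$ for the class of CNF formulas on $n$ variables with $k$ distinct variables per clause and at most $d$ clauses per variable. If $m(\sigma)$ counts the $\TRUE$ variables of an assignment $\sigma$, the weighted $k$-SAT model on a satisfiable formula $\Phi$ is
\[
\Pr\nolimits_{\Phi,\beta}[\sigma]\ \propto\ e^{\beta m(\sigma)}\,\mathbf 1[\sigma\models\Phi].
\]
The learner receives $\Phi$, a bound $B\ge|\beta|$, and one sample $\sigma$. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed, unless we say otherwise. Statement numbers from \cite{GGZ25}, and our comments on that paper, refer to its arXiv version.

We begin with the algorithm.

\begin{theorem}\label{thm:algo}
Let $B>0$, and let $d,k\ge3$ be integers with
\begin{equation}\label{eq:algo}
d\le\frac{(1+e^{-B})^k}{20k}.
\end{equation}
There is an estimator $\hat\beta$, computable in time $O(n)$, such that for all $\Phi\in\Phi_{n,k,d}$, $|\beta^*|\le B$ and $0<t\le1$,
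\[
\Pr\nolimits_{\Phi,\beta^*}\big[|\hat\beta-\beta^*|>t\big]\le3e^{-ct^2n},\qquad\text{where } c=e^{-2B}/(4dk)^2 .
\]
\end{theorem}

Theorem~1.1 of \cite{GGZ25} assumes $d\le e^{-3}k^{-1/2}(1+e^{-B})^{k/2}$. Squaring this inequality shows that it implies \eqref{eq:algo}.

Our tail bound gives error $O(n^{-1/2})$ with any fixed confidence, and any fixed error with probability $1-e^{-\Omega(n)}$. The statement in \cite{GGZ25} combines error $O(n^{-1/2})$ with probability $1-e^{-\Omega(n)}$, which no estimator can achieve. Indeed, for the formula with no clauses, the distributions at $\beta=0$ and $\beta=3A/\sqrt n$ have relative entropy $O(A^2)$. At one of these two values, the error therefore exceeds $A/\sqrt n$ with probability bounded away from zero.

For the negative results, say that \emph{$\beta^*>0$ can be hidden at degree $d$} if, for all large $n$, there are a satisfiable $\Phi\in\Phi_{n,k,d}$ and an integer $m_n$ with
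\begin{equation}\label{eq:hide}
\sup_{\beta\ge\beta^*}\ \Pr\nolimits_{\Phi,\beta}[m(\sigma)\ne m_n]\le e^{-\Omega(n)} .
\end{equation}
For $\beta^*<0$, take the supremum over $\beta\le\beta^*$ instead. Conditioned on $m(\sigma)=m_n$, the sample is uniform on a set that does not depend on $\beta$. Hence all the distributions in \eqref{eq:hide} are within total variation distance $e^{-\Omega(n)}$ of each other. No test can tell two of them apart, even from $e^{c'n}$ samples for a small $c'>0$. In particular, it is impossible to estimate $\beta^*$ in the sense of \cite{GGZ25}.

\begin{theorem}\label{thm:blocks}
For every $\varepsilon\in(0,1]$ there is a constant $C=C(\varepsilon)$ such that, for all $k\ge3$, every $\beta^*\ne0$ can be hidden at any degree
\[
d\ge k^{C}\,(1+e^{-|\beta^*|})^{(1+\varepsilon)k}.
\]
\end{theorem}

Together, Theorems~\ref{thm:algo} and~\ref{thm:blocks} place the threshold for learning on $[-B,B]$ at $d=(1+e^{-B})^{k+o(k)}$ as $k\to\infty$. The exponent is thus $k$, and not the $k/2$ conjectured in \cite{GGZ25}. When $|\beta^*|$ is large, a linear degree is already enough.

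\begin{theorem}\label{thm:cycle}
Let $k\ge3$. Every $\beta^*$ with $|\beta^*|>\ln(k-1)$ can be hidden at any degree $d\ge k$.
\end{theorem}

This contains Theorem~1.3 of \cite{GGZ25}, which needs $|\beta^*|\ge k\ln2$, $d\ge k^2/2$ and $k$ even. Their remaining result, Theorem~1.2, asserts impossibility for $|\beta^*|>1$, even $k\ge4$ and $d\ge k^3\Delta$, where
\[
\Delta:=\Big(1+\frac{e}{e^{|\beta^*|}-e}\Big)^{k/2}=\big(1-e^{1-|\beta^*|}\big)^{-k/2}.
\]

\begin{corollary}\label{cor:ggz}
There are absolute constants $C_0,C_1$ such that, for $k\ge3$, every $\beta^*$ with $|\beta^*|>1$ can be hidden
\begin{enumerate}
\item at any degree $d\ge k^{C_0}\Delta$;
\item at any degree $d\ge k^3\Delta$, provided that $k\le e^{|\beta^*|}$ or $k\ge C_1|\beta^*|e^{|\beta^*|}$.
\end{enumerate}
\end{corollary}

\begin{remark}
Corollary~\ref{cor:ggz} falls short of \cite[Theorem~1.2]{GGZ25} in one respect. For $e^{|\beta^*|}<k<C_1|\beta^*|e^{|\beta^*|}$, we have the factor $k^{C_0}$, with a large $C_0$, in place of $k^3$. We do not know whether $k^3$ suffices throughout this range. The argument in \cite{GGZ25} does not settle this, because it relies on their Lemma~3.4, which we disprove in Section~\ref{sec:limits}.
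\end{remark}

\subsection{Proof overview}

For Theorem~\ref{thm:algo}, we choose a linear number of well-separated variables and condition on all the others. Each chosen variable is then either forced or an independent coin of bias $e^{\beta^*}/(1+e^{\beta^*})$. The local lemma shows that most of them are coins, and the estimator counts heads. The pseudo-likelihood function, its derivative bounds and the binary search of \cite{GGZ25} are not needed. The range of $d$ grows because we apply the local lemma to one blocking clause per variable, rather than to a whole neighbourhood.

For Theorem~\ref{thm:cycle}, we put the variables on a cycle and require every $\FALSE$ to be followed by another within $k-1$ steps. A solution other than the all-true assignment then has linearly many $\FALSE$s. Each of them costs a factor $e^{-\beta^*}$ and has only $k-1$ possible positions.

For Theorem~\ref{thm:blocks}, we put blocks of variables on a cycle. A block with few $\FALSE$s forces the next block to have exactly a prescribed number of them. This number is close to the mean under the product measure, and it counts as few, so the implication travels round the cycle. Either every block has the prescribed count, or every block has too many $\FALSE$s. The first event costs a polynomial factor per group of variables, and the second costs an exponential one.

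\subsection{Related work}

\noindent\textbf{One-shot learning.}
The closest work is \cite{GGZ25}. From it we take the idea of propagating constraints round a cycle, and that of applying the local lemma to many distant variables at once. Flippable variables and the local lemma already appear in \cite{GKK24}, which also proves impossibility for colouring models by making the sufficient statistic constant. Our estimator is an instance of Besag's coding method~\cite{Bes74}. Chauhan and Panageas~\cite{CP25} also condition outside an independent set, in their analysis of Ising models truncated by a formula.

\medskip\noindent\textbf{The local lemma and sampling.}
Lemma~\ref{lem:lll} is a standard form of the Lov\'asz local lemma~\cite{EL75,HSS11}, and we include its proof. Section~\ref{sec:neg} uses two other standard devices: a random covering family~\cite{ES74}, and padding short clauses with forced variables~\cite{KST93}. Uniform sampling of solutions is tractable up to degree $2^{k/2}/\mathrm{poly}(k)$~\cite{LWY26,Ach26} and hard beyond $O(2^{k/2})$~\cite{BGG19}. For small $B$, Theorem~\ref{thm:algo} therefore applies well inside the range where sampling is hard.

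\subsection{Notation}

Let $V=\{x_1,\dots,x_n\}$ be the set of variables, let $\sigma^+$ be the all-true assignment, and let $f(\sigma)=n-m(\sigma)$ be the number of $\FALSE$s. The product measure $\mu_\beta$ makes each variable $\FALSE$ with probability $1/(1+e^\beta)$. We write $\mu_\beta[\Phi]$ for the probability that $\Phi$ is satisfied, so $\Pr_{\Phi,\beta}$ is $\mu_\beta$ conditioned on this event. A variable is \emph{flippable} in a solution if changing its value alone gives another solution.

\section{The coding estimator: the proof of Theorem~\ref{thm:algo}}

\subsection{The estimator and its consistency}

Let $N[v]$ consist of $v$ and the variables that share a clause with $v$. Since $|N[v]|\le dk$, there are at most $(dk)^2$ variables $u$ for which $N[u]$ meets $N[v]$. A greedy pass therefore finds a set $U$ of at least $n/(dk)^2$ variables whose sets $N[u]$ are pairwise disjoint.

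Let $K$ be the number of flippable variables in $U$, and let $\hat p$ be the fraction of these that are $\TRUE$ (with $\hat p=1/2$ if $K=0$). The estimator $\hat\beta$ is $\ln\frac{\hat p}{1-\hat p}$, truncated to $[-B,B]$. All of this takes time $O(n)$.

\begin{lemma}\label{lem:flip}
Under the assumptions of Theorem~\ref{thm:algo}, $\Pr_{\Phi,\beta^*}[K<|U|/2]\le(2/3)^{|U|}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Condition on the values outside $U$. No clause contains two variables of $U$, so these values determine which variables of $U$ are flippable. The flippable ones are then independent, each $\TRUE$ with probability $p=e^{\beta^*}/(1+e^{\beta^*})$.

At $y=e^\beta/(1+e^\beta)$ with $|\beta|\le B$, the derivative of $\ln\frac y{1-y}$ is $2+e^\beta+e^{-\beta}\le4e^B$. Hence $|\hat\beta-\beta^*|\le4e^B|\hat p-p|$. When $K\ge|U|/2$, Hoeffding's inequality bounds the conditional probability of $|\hat p-p|>te^{-B}/4$ by
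\[
2\exp\big(-t^2e^{-2B}|U|/16\big)\le2e^{-ct^2n}.
\]
Lemma~\ref{lem:flip} adds at most $(2/3)^{|U|}\le e^{-|U|/16}\le e^{-ct^2n}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:flip}: one clause per variable}

\begin{lemma}\label{lem:lll}
Let $\rho=(1+e^{-|\beta|})^{-1}$, and suppose that $20kd\rho^k\le1$. Then every $\Phi\in\Phi_{n,k,d}$ is satisfiable, and for every $S\subseteq V$ and every assignment $\tau$ of $S$,
\[
\Pr\nolimits_{\Phi,\beta}[\sigma_S=\tau]\le e^{|S|/k}\mu_\beta[\sigma_S=\tau]\le(e^{1/k}\rho)^{|S|}.
\]
\end{lemma}

\begin{proof}
The second inequality holds because each value of a variable has $\mu_\beta$-probability at most $\rho$. For the rest, use induction on the number of clauses, the case of no clauses being trivial.

Let $\Psi$ be a proper subformula of $\Phi$. By induction, any clause of $\Phi$ is violated under $\Pr_{\Psi,\beta}$ with probability at most $e\rho^k\le1/(kd+1)$. Adding that clause to $\Psi$ thus multiplies $\mu_\beta[\Psi]$ by at least $kd/(kd+1)\ge e^{-1/(kd)}$. In particular, $\Phi$ is satisfiable.

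Now let $\Psi$ be obtained by deleting the at most $d|S|$ clauses that meet $S$. Restoring them one at a time gives $\mu_\beta[\Phi]\ge e^{-|S|/k}\mu_\beta[\Psi]$. Since $\Psi$ does not involve $S$, we also have $\mu_\beta[\sigma_S=\tau,\ \sigma\models\Phi]\le\mu_\beta[\sigma_S=\tau]\,\mu_\beta[\Psi]$. Dividing gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flip}]
By \eqref{eq:algo}, Lemma~\ref{lem:lll} applies with $\beta=\beta^*$. If $u$ is not flippable, then in one of its at most $d$ clauses the other $k-1$ literals are all false. For distinct $u\in U$, these clauses have disjoint sets of variables. So for $T\subseteq U$, a union bound over the choices of clauses shows that the probability that no variable of $T$ is flippable is at most
\[
\big(ed\rho^{k-1}\big)^{|T|}\le\big(2ed\rho^k\big)^{|T|}\le(e/30)^{|T|}\le9^{-|T|}.
\]
Here we used $\rho\ge1/2$ and $k\ge3$. Summing over the at most $2^{|U|}$ sets $T$ with $|T|>|U|/2$ proves the lemma.
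\end{proof}

\section{Impossibility of learning: proofs of Theorems~\ref{thm:blocks} and~\ref{thm:cycle}}\label{sec:neg}

Negating every literal has the effect of replacing $\beta$ by $-\beta$, so we assume $\beta^*>0$ throughout. We start with the simpler construction.

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
For $n\ge k$, with indices modulo $n$, let
\[
\Phi=\bigwedge_{i=1}^n\big(x_i\vee\neg x_{i+1}\vee\dots\vee\neg x_{i+k-1}\big).
\]
This formula has degree $k$ and is satisfied by $\sigma^+$. In any other solution, with $\FALSE$s at positions $1\le i_1<\dots<i_j\le n$, each cyclic gap between consecutive $\FALSE$s is at most $k-1$. Hence $j\ge n/(k-1)$. Each of $i_1,\ i_2-i_1,\ \dots,\ i_j-i_{j-1}$ lies in $\{1,\dots,k-1\}$, so there are at most $(k-1)^j$ such solutions. Comparing their weights with that of $\sigma^+$ gives, for every $\beta\ge\beta^*$,
\[
\Pr\nolimits_{\Phi,\beta}[\sigma\ne\sigma^+]\le\sum_{j\ge n/(k-1)}\big((k-1)e^{-\beta^*}\big)^j=e^{-\Omega(n)}.\qedhere
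\]
\end{proof}

We turn to the cycle of blocks. Fix integers $r\ge1$ and $g$ with $2r\le g\le k$, and a real $\eta\in(0,1)$. Put
\[
q=r/g,\qquad L=k(g+1),\qquad s=(1+\eta)(1+1/g)\,q,
\]
and assume that $s<1$. For $n\ge2L$, split $V$ into $M=\lfloor n/L\rfloor$ \emph{blocks} $V_1,\dots,V_M$ of size $L$, indexed modulo $M$, and a remainder $R$ with $|R|<L$. Split each block into $k$ single variables, called \emph{anchors}, and $k$ \emph{groups} of size $g$.

Under a given assignment, a block is
\begin{itemize}
\item \emph{exact} if its anchors are $\TRUE$ and each of its groups has exactly $r$ $\FALSE$s;
\item \emph{light} if it has at most $(1+\eta)qL=s(L-k)$ $\FALSE$s, and \emph{heavy} otherwise.
\end{itemize}
An exact block has $kr\le qL$ $\FALSE$s, so it is light. Let $\mathcal E$ be the set of assignments in which all blocks are exact and all of $R$ is $\TRUE$. Let $\mathcal H$ be the set in which all blocks are heavy.

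\begin{lemma}\label{lem:gadget}
If $d\ge k^{r+2}+16k^4(1-s)^{-k}$, then there is a formula $\Phi\in\Phi_{n,k,d}$ whose set of solutions contains $\mathcal E$ and is contained in $\mathcal E\cup\mathcal H$.
\end{lemma}

\begin{proof}
A uniformly random $(k-1)$-subset of $V_i$ avoids a fixed set $S\subseteq V_i$ of size at most $s(L-k)$ with probability
\[
\prod_{j=0}^{k-2}\Big(1-\frac{|S|}{L-j}\Big)\ge(1-s)^k.
\]
Take $D=\lceil L(1-s)^{-k}\rceil$ such subsets independently. The probability that some $S$ meets all of them is at most $2^Le^{-L}<1$. So we can fix a family $\mathcal T_i$ of at most $D$ subsets of $V_i$, each of size $k-1$, such that some $T\in\mathcal T_i$ is entirely $\TRUE$ whenever $V_i$ is light.

The formula has two kinds of clauses.
\begin{enumerate}
\item For each $i$, each $T\in\mathcal T_i$ and each anchor $y$ of $V_{i+1}$, include $y\vee\bigvee_{x\in T}\neg x$. For $i=1$, do the same for each $y\in R$.
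\item For each group, take the clause $\bigvee_{x\in S}x$ for every subset $S$ of size $r+1$, and the clause $\bigvee_{x\in S}\neg x$ for every subset $S$ of size $g-r+1$. Together these say that the group has exactly $r$ $\FALSE$s. Pad each of them to length $k$ with negated anchors of the same block.
\end{enumerate}
A variable lies in at most $(k+L)D+D\le2LD\le16k^4(1-s)^{-k}$ clauses of the first kind, since $L\le2k^2$. It lies in at most $k\big(\binom g{r+1}+\binom g{r-1}\big)\le k^{r+2}$ clauses of the second kind. Thus $\Phi\in\Phi_{n,k,d}$.

Every assignment in $\mathcal E$ satisfies both kinds of clauses. Conversely, take a solution outside $\mathcal H$, and let $V_i$ be a light block. The first kind of clause makes the anchors of $V_{i+1}$ $\TRUE$. The second kind then makes $V_{i+1}$ exact, and hence light. Repeating this round the cycle shows that every block is exact. As $V_1$ is light, all of $R$ is $\TRUE$, and the solution lies in $\mathcal E$.
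\end{proof}

It remains to compare the weights of $\mathcal E$ and $\mathcal H$.

\begin{lemma}\label{lem:weights}
Suppose that $\eta^2r>3\ln(8r)$, and define $\beta_0$ by $q=1/(1+e^{\beta_0})$. The formula of Lemma~\ref{lem:gadget} satisfies
\[
\sup_{\beta\ge\beta_0}\ \Pr\nolimits_{\Phi,\beta}[f(\sigma)\ne Mkr]\le e^{-\Omega(n)}.
\]
\end{lemma}

\begin{proof}
Under $\mu_{\beta_0}$, the number of $\FALSE$s in a group is binomial with integer mean $r$, so $r$ is its most likely value. By Markov's inequality, it takes one of the $2r$ values $0,\dots,2r-1$ with probability at least $1/2$. It therefore equals $r$ with probability at least $1/(4r)$. Each variable is $\TRUE$ with probability at least $1/2$, so $\mu_{\beta_0}[\mathcal E]\ge2^{-L}(8r)^{-kM}$.

By the Chernoff bound, each block is heavy with probability at most $e^{-\eta^2qL/3}\le e^{-\eta^2rk/3}$, independently of the others. Hence
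\[
\frac{\mu_{\beta_0}[\mathcal H]}{\mu_{\beta_0}[\mathcal E]}\le2^L\big(8r\,e^{-\eta^2r/3}\big)^{kM}=e^{-\Omega(n)}.
\]
Assignments in $\mathcal E$ have exactly $Mkr$ $\FALSE$s, and those in $\mathcal H$ have more. So the ratio $\mu_\beta[\mathcal H]/\mu_\beta[\mathcal E]$ decreases as $\beta$ increases. By Lemma~\ref{lem:gadget}, this ratio bounds $\Pr_{\Phi,\beta}[\sigma\notin\mathcal E]$.
\end{proof}

Theorem~\ref{thm:blocks} now follows by choosing the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Let $\eta=\varepsilon/8$, and fix $r=r(\varepsilon)$ so large that
\[
\eta^2r>3\ln(8r)\qquad\text{and}\qquad(1+\eta)\big(1+\tfrac1{2r}\big)^2\le1+\tfrac\varepsilon2.
\]
Set $C=3r+8$.

If $k<2r$, take for each $i$ all $2^{k-1}$ clauses on $x_i,\dots,x_{i+k-1}$ (indices modulo $n$) in which $x_i$ is positive. The only solution is $\sigma^+$, and the degree is at most $k2^{k-1}\le k^C$.

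Otherwise, let $q^*=1/(1+e^{\beta^*})<1/2$ and $g=\min\{k,\lfloor r/q^*\rfloor\}$. Then $2r\le g\le k$ and $s\le(1+\varepsilon/2)q\le3/4$. Also $q\ge q^*$, which means that $\beta_0\le\beta^*$. By Lemma~\ref{lem:weights}, it suffices to check the degree condition of Lemma~\ref{lem:gadget}.

If $g=k$, then $(1-s)^{-k}\le e^{2sk}\le e^{3r}$. If $g<k$, then $g+1>r/q^*$, so $q\le(1+1/g)q^*$ and $s\le(1+\varepsilon/2)q^*$. This gives
\[
1-s\ge(1-q^*)(1-\varepsilon q^*)\ge(1-q^*)^{1+\varepsilon}=(1+e^{-\beta^*})^{-(1+\varepsilon)}.
\]
In both cases,
\[
k^{r+2}+16k^4(1-s)^{-k}\le\big(k^{r+2}+16k^4e^{3r}\big)(1+e^{-\beta^*})^{(1+\varepsilon)k}\le k^C(1+e^{-\beta^*})^{(1+\varepsilon)k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ggz}]
Let $\lambda=e^{-\beta^*}$ and $C_0=C(1/3)$. Since $e/2>4/3+1/40$,
\[
\Delta=(1-e\lambda)^{-k/2}\ge e^{e\lambda k/2}\ge e^{\lambda k/40}(1+\lambda)^{4k/3}.
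\]
Theorem~\ref{thm:blocks} gives the first item. It gives the second whenever $\lambda k\ge40C_0\ln k$. This holds for $k\ge C_1\beta^*e^{\beta^*}$ if $C_1$ is large enough, because then $\lambda k/\ln k\ge C_1/(2+\ln C_1)$. The case $k\le e^{\beta^*}$ is covered by Theorem~\ref{thm:cycle}.
\end{proof}

\section{Why one dominant assignment is not enough}\label{sec:limits}

This section is not used above. It explains why Theorem~\ref{thm:blocks} fixes only the number of $\FALSE$s, whereas \cite{GGZ25} aims to concentrate the distribution on $\sigma^+$.

Lemma~3.4 of \cite{GGZ25} concerns even $k\ge4$, $b>1$ and $d\ge k^3(1-1/b)^{-k/2}$. It claims that, for all large multiples $n$ of $k/2$, some $\Phi\in\Phi_{n,k,d}$ has no solution with $0<f(\sigma)<n/b$. Its proof bounds an expectation over a random permutation for each fixed pair of sets, and then applies the bound to the minimum over all such pairs.

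The claim fails for $b=2$, $d=k^32^{k/2}$ and large $k$. Since $\sqrt2<3/2$, Lemma~\ref{lem:lll} applies to every $\Phi\in\Phi_{n,k,d}$ with $\beta=\ln2$. It gives $\mathbb E f\le e^{1/k}n/3$, so $f\ge n/2$ has probability at most $\frac23e^{1/k}<0.9$. It also shows that $f=0$ has probability at most $(\frac23e^{1/k})^n$. For large $n$, some solution therefore has $0<f(\sigma)<n/2$.

No other construction can make a single assignment dominant at degree $k^3\Delta$ in general. Take $\beta^*=\ln10$, so that $\Delta<1.18^k$, and let $d=\lceil k^3\Delta\rceil$ with $k$ large. Lemma~\ref{lem:lll} applies to every $\Phi\in\Phi_{n,k,d}$ with $\beta=\ln5$, where $1/\rho=1.2$. Taking $S=V$ gives $\mu_\beta[\Phi]\ge e^{-n/k}$, and taking $|S|=1$ gives $\mathbb E_{\Phi,\beta}f\le e^{1/k}n/6$. By Jensen's inequality,
\[
\sum_{\sigma\models\Phi}10^{-f(\sigma)}=1.2^n\,\mu_\beta[\Phi]\;\mathbb E_{\Phi,\beta}\big[2^{-f}\big]\ge\Big(1.2\,e^{-1/k}\,2^{-e^{1/k}/6}\Big)^n .
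\]
As $2^{1/6}<1.2$, the right-hand side grows exponentially in $n$ when $k$ is large. Each term on the left is at most $1$, so every assignment has exponentially small probability under $\Pr_{\Phi,\beta^*}$.

\end{document}
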